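\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[all]{xy}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RM}{\mathbb{R}\mathcal{M}}
\newcommand{\Mb}{\overline{\mathbf{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
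\newcommand{\vd}{\mathrm{vd}}

\begin{document}

\title{\textbf{Reduced derived stacks of stable maps in arbitrary characteristic, with applications to $K3$ surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sch\"urg, To\"en and Vezzosi showed that the reduced obstruction theory for stable maps to a complex $K3$ surface comes from a quasi-smooth derived stack. We extend their theorem to every smooth projective variety $X$ over every algebraically closed field.\\
We define a space $Q(X)$ of two-forms, which is all of $H^0(X,\Omega^2_X)$ under the usual hypotheses on crystalline cohomology. For each subspace of $Q(X)$ we construct a global \emph{reduced} derived extension of the stack of stable maps, and we determine its quasi-smooth locus. For surfaces, $Q(X)$ cannot be enlarged.\\
For a $K3$ surface $S$ in characteristic $p\geq5$ and a nef and big class $\beta$, we prove that the stacks $\Mb_{g,n}(S;\beta)$ all have quasi-smooth derived extensions of virtual dimension $g+n$ \emph{if and only if} $p$ does not divide $\beta$. If $p$ divides $\beta$ and $g$ is large, no reduced obstruction theory exists, even locally.
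\end{abstract}

\tableofcontents

\section*{Introduction}

A two-form on a smooth complex projective variety makes the standard obstruction spaces for stable maps larger than necessary. For a $K3$ surface $S$ and a class $\beta\neq0$, Sch\"urg, To\"en and Vezzosi removed the surplus geometrically \cite[\S4.4]{stv}. Using the determinant of perfect complexes, they constructed a quasi-smooth derived extension of $\Mb_{g,n}(S;\beta)$ of virtual dimension $g+n$, one more than the standard value. In this paper we study how far their theorem extends when the target and the characteristic are arbitrary.\\

\noindent\textbf{Existence.} Let $X$ be a smooth projective variety over an algebraically closed field. In characteristic zero put $Q(X)=H^0(X,\Omega_X^2)$. In characteristic $p$ put
$$Q(X)=\bigcap_{m\geq1}F^{m-1}H^0(X,W_m\Omega^2_X)\ \subset\ H^0(X,\Omega^2_X),$$
where $W_m\Omega^\bullet_X$ is the de Rham--Witt complex. This is again the space of all two-forms if $H^3_{\mathrm{crys}}(X)$ is torsion free and the Hodge--de Rham spectral sequence degenerates.

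For every subspace $\Theta\subset Q(X)$ we construct a derived extension of $\Mb_{g,n}(X;\beta)$ whose virtual dimension exceeds the standard one by $\dim\Theta$. It is quasi-smooth at a map $f$ exactly when no nonzero form in $\Theta$ has zero contraction with $df$ (Theorem \ref{main}). There is no restriction on $p$ or on $\dim X$, and $X$ need not be ordinary or liftable. On a surface, the construction is impossible for any form outside $Q(X)$ (Proposition \ref{optimal}).

The main point is to prove that the $(-1)$-shifted one-form obtained by integrating a two-form along the curves is globally exact. In characteristic $p$ the Poincar\'e lemma is not available. We replace it by showing that the obstruction to exactness is a nilpotent class which is divisible by arbitrarily high powers of Frobenius.\\

\noindent\textbf{Non-existence.} For a $K3$ surface in characteristic $p$, our derived stack is quasi-smooth exactly where $df\neq0$. This is everywhere if $p$ does not divide $\beta$. One would like to remove this hypothesis by a better construction, and we show that this cannot be done. If $p\geq5$, and $\beta$ is nef, big and divisible by $p$, then in every large genus there is a stable map at which the moduli stack needs all the equations allowed by the standard obstruction theory (Theorem \ref{k3}). The map is a Frobenius morphism with contracted supersingular elliptic tails. Such maps exist on every smooth projective variety of positive dimension, for every $p$ (Corollary \ref{every}).\\

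\noindent\textbf{Earlier work.} In characteristic zero the subject goes back to the semiregularity map \cite{bl,buf}. Reduced theories are constructed in \cite{mpt,kl,kt,sc}, and Pridham \cite{pr} treats arbitrary targets. Reduction by exact $(-1)$-shifted one-forms appears in \cite[App.~A]{bkp}; see also \cite{pa,kp}. The characteristic zero case of Theorem \ref{main} follows from these ideas, and we claim no novelty for it. To our knowledge, both the existence and the non-existence theorem are new in characteristic $p$.

Our transgression is modelled on that of \cite{ptvv}, which is extended to general bases in \cite{fu}. The definition of $Q(X)$ is suggested by Mumford's Bockstein operators \cite[Lecture 27]{mu}. Attaching tails in order to allow poles in a deformation is an idea familiar from \cite{ghs}.

We do not know whether $Q(X)$ is optimal when $\dim X\geq3$. On $K3$ surfaces, we leave open the divisible classes which are not nef and big, and some divisible classes for $p=2,3$.\\

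\noindent\textbf{Description of contents.} In \S1 we recall how shifted functions produce derived extensions. We study $Q(X)$ in \S2 and prove the exactness statement in \S3. The reduced derived stack is constructed in \S4. The non-existence results of \S5 are proved independently of \S\S2--4.\\

\noindent\textbf{Notations.} The field $k$ is algebraically closed of characteristic $p\geq0$. The variety $X$ is smooth, projective and connected over $k$, and $\beta$ is a class of one-cycles modulo numerical equivalence. Derived stacks are built from simplicial commutative $k$-algebras, and complexes are graded cohomologically. A \emph{derived extension} of a stack is a derived stack having it as truncation. A derived algebraic stack is \emph{quasi-smooth} if it is locally of finite presentation and its cotangent complex has amplitude $\geq-1$. Its \emph{virtual dimension} is the rank of that complex. We ignore universal signs in trace maps.

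\section{Derived extensions defined by shifted functions}

\subsection{Review of the derived stack of stable maps}

Let $\fM$ be the smooth stack of $n$-pointed prestable curves of genus $g$. For $T\to\fM$ we write $\pi:C_T\to T$ for the corresponding curve and $\omega$ for its dualizing sheaf. The stack $\M=\Mb_{g,n}(X;\beta)$ is algebraic and of finite type \cite{ao}. If $p>0$, its points may have infinitesimal automorphisms.

The standard derived extension $\RM$ is defined over $k$ as in \cite[\S2.2]{stv}. It is representable and quasi-smooth over $\fM$, with
\begin{equation}\label{rel}
\LL_{\RM/\fM}\simeq(\mathbb R\pi_*\mathrm{ev}^*T_X)^\vee\simeq\mathbb R\pi_*(\mathrm{ev}^*\Omega^1_X\otimes\omega)[1].
\end{equation}
Its virtual dimension is $\vd=(1-g)(\dim X-3)-K_X\cdot\beta+n$.

Let $f:C\to X$ be a stable map and $\mathrm{Ob}_f=H^1(\mathbb T_f\RM)$ its obstruction space. Since $\fM$ is smooth, $\mathrm{Ob}_f^\vee$ is a subspace of $H^0(C,f^*\Omega^1_X\otimes\omega)$. For a two-form $\theta$ on $X$, we write $\theta(df)$ for the image of $f^*\theta$ under
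$$f^*\Omega^2_X\longrightarrow f^*\Omega^1_X\otimes f^*\Omega^1_X\xrightarrow{\,1\otimes df\,}f^*\Omega^1_X\otimes\omega .$$
This is the cosection of \cite{kl}. For a complex $K3$ surface its kernel on $\mathrm{Ob}_f$ is the reduced obstruction space of \cite{mpt,stv}.

\subsection{Exact forms induce derived extensions}

Put $\mathbb A^r[-1]=\Spec k\times_{\mathbb A^r}\Spec k$. A morphism $Y\to\mathbb A^r[-1]$ is given by $r$ classes in $H^{-1}(Y,\OO_Y)$. The truncation of $\mathbb A^r[-1]$ is $\Spec k$. Its cotangent complex is $\OO^r[1]$, with basis the differentials of the $r$ tautological classes.

\begin{prop}\label{fibre}
Let $Y$ be a quasi-smooth derived algebraic stack, and let $Y_h$ be the homotopy fiber of a morphism $h=(h_1,\dots,h_r):Y\to\mathbb A^r[-1]$. Then $Y_h$ and $Y$ have the same truncation, and $\LL_{Y_h}$ is the pullback of the cone of $dh:\OO^r[1]\to\LL_Y$. The stack $Y_h$ is quasi-smooth at a point $y$ if and only if the linear forms $dh_i$ on $H^1(\mathbb T_yY)$ are independent. In any case, these forms vanish on all obstructions to deforming $y$ over Artin rings.
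\end{prop}

\begin{proof}
Truncation commutes with fiber products, and $\LL_{Y_h}$ is the pullback of $\LL_{Y/\mathbb A^r[-1]}$. So the only cohomology of $\LL_{Y_h,y}$ below degree $-1$ is the kernel of $dh:k^r\to H^{-1}(\LL_{Y,y})$. Finally, an obstruction can be computed in $Y_h$, so it lies in the image of $H^1(\mathbb T_yY_h)$.
\end{proof}

\section{Two-forms and the de Rham--Witt complex}

In this section $p>0$. We write $R,F,V$ for restriction, Frobenius and Verschiebung. On a smooth affine $k$-scheme the following facts hold \cite[Ch.~I]{il}.
\begin{itemize}
\item[(W1)] $W\Omega^\bullet$ has no $p$-torsion, $FV=VF=p$, $FdV=d$ and $dF=pFd$.
\item[(W2)] The kernel of restriction to level $m$ is $\mathrm{im}\,V^m+\mathrm{im}\,dV^m$. The kernel of $F:W_{m+1}\Omega^i\to W_m\Omega^i$ is $V^m\Omega^i$.
\item[(W3)] If $x\in W\Omega^i$ and $dx$ is divisible by $p$, then $x\in FW\Omega^i$.
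\end{itemize}
We also use the \'etale sheaves $W_m\Omega^i_{\log}$ of logarithmic forms; see \cite[I.5.7]{il} and \cite[\S1.4]{ctss}.
\begin{itemize}
\item[(W4)] $W_m\Omega^i_{\log}$ is the kernel of the surjection $1-F:W_m\Omega^i\to W_m\Omega^i/dV^{m-1}\Omega^{i-1}$. The map $F=R:W_{m+1}\Omega^i_{\log}\to W_m\Omega^i_{\log}$ is surjective, with kernel isomorphic to $\Omega^i_{\log}$. Moreover $d\log$ identifies $\Gm/p^m$ with $W_m\Omega^1_{\log}$.
\end{itemize}

\subsection{The space $Q(X)$}

\begin{df}
We put $Q_m=\bigcap_{j\geq0}F^jH^0(X,W_{m+j}\Omega^2_X)$ and $Q(X)=Q_1$. In characteristic zero we put $Q(X)=H^0(X,\Omega_X^2)$.
\end{df}

\begin{prop}\label{all}
If $H^3_{\mathrm{crys}}(X/W(k))$ is torsion free and the Hodge--de Rham spectral sequence of $X$ degenerates at $E_1$, then $Q(X)=H^0(X,\Omega^2_X)$. This applies to all $K3$ surfaces and all abelian varieties.
\end{prop}

\begin{proof}
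By \cite[III.1.4]{ir}, $F^m$ induces an isomorphism $W_m\Omega^2\simeq\mathcal H^2(W_m\Omega^\bullet)$. It carries $F$ on the left to $R$ on the right. Hence $Q(X)$ contains the image of
$$H^2_{\mathrm{crys}}(X/W(k))\longrightarrow H^2_{\mathrm{dR}}(X)\longrightarrow H^0(X,\mathcal H^2(\Omega^\bullet))\simeq H^0(X,\Omega^2).$$
The first map is onto because $H^3_{\mathrm{crys}}$ has no torsion. The second is onto because the conjugate spectral sequence also degenerates, by a count of dimensions. For the examples see \cite[II.7]{il}.
\end{proof}

\subsection{Additive and logarithmic forms}\label{families}

We consider two kinds of subsheaves $\G^i_m\subset W_m\Omega^i$ on the \'etale site of smooth $k$-schemes. Each comes with a smooth group $G$ and surjections $\delta_m:G\to\G^1_m$.
\begin{itemize}
\item \emph{Additive case.} Fix $N\geq m$. Put $\G^i_m=F^{N-m}d(W_N\Omega^{i-1})$, $G=W_N$ and $\delta_m=F^{N-m}d$.
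\item \emph{Logarithmic case.} Put $\G^i_m=W_m\Omega^i_{\log}$, $G=\Gm$ and $\delta_m=d\log$.
\end{itemize}
We also write $F$ for the endomorphism of $G$ raising the coordinates to the $p$-th power.

\begin{lem}\label{structure}
The sheaf $\G^2_m$ is a finite successive extension of copies of $d\Omega^1$ in the additive case, and of $\Omega^2_{\log}$ in the logarithmic case. In both cases there is a commutative diagram with exact rows
$$\xymatrix{0\ar[r]&G\ar[r]^{F^m}\ar[d]_{F^{m-1}}&G\ar[r]^{\delta_m}\ar@{=}[d]&\G^1_m\ar[r]\ar[d]^{F^{m-1}}&0\\
0\ar[r]&G\ar[r]^{F}&G\ar[r]^{\delta_1}&\G^1_1\ar[r]&0.}$$
\end{lem}

\begin{proof}
The logarithmic case is (W4). For the additive case we first show:
\begin{equation}\label{sat}
\text{if }F^jdy\text{ is divisible by }p,\text{ then }y\in\mathrm{im}\,F.
\end{equation}
For $j=0$ this is (W3). If $j>0$ and $F^jdy=pa$, then $Va=F^{j-1}dy$ is closed. So $da=FdVa=0$ and $a\in\mathrm{im}\,F$. Thus $F^{j-1}dy$ is divisible by $p$, and we conclude by induction.

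Next we claim that $F^{N-m}d$ induces an isomorphism
$$W\Omega^{i-1}/(\mathrm{im}\,F^m+\mathrm{im}\,V^N)\simeq\G^i_m.$$
It is well defined and onto. If $F^{N-m}dx=V^ma+dV^mb$, then $y=x-V^Nb$ satisfies $F^Ndy=p^ma$. Applying (\ref{sat}) $m$ times gives $y\in\mathrm{im}\,F^m$, which proves the claim. The case $i=1$ gives the diagram.

Finally, $F$ is injective on $W\Omega^1$, and $V$ is injective on $W\Omega^1/F$. Indeed, $Vx=Fy$ implies $dx=pF^2dy$, so (W3) applies. Hence $W\Omega^1/(F^m,V^N)$ is a successive extension of copies of $W\Omega^1/(F,V)\simeq d\Omega^1$.
\end{proof}

\begin{lem}\label{span}
For every $m\geq1$, each form in $Q(X)$ is a $k$-linear combination of forms $F^{m-1}\gamma$, where $\gamma$ is a global section of an additive or a logarithmic sheaf $\G^2_m$ on $X$.
\end{lem}

\begin{proof}
The $W(k)$-modules $H^0(X,W_m\Omega^2)$ have finite length, so $F:Q_{m+1}\to Q_m$ is onto. By (W2), the rule $\mathsf C(Fy)=Ry$ for $y\in Q_{m+1}$ defines an endomorphism $\mathsf C$ of $Q_m$. It is semilinear for the inverse Frobenius of $W(k)$. By Fitting's lemma, $Q_m$ is the sum of a part where $\mathsf C$ is bijective and a part where it is nilpotent.

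As $k$ is algebraically closed, the first part is generated over $W(k)$ by fixed elements. These have the form $Fy=Ry$, so they are logarithmic by (W4).

For $x$ in the second part, choose $N\geq m$ with $\mathsf C^Nx=0$ and write $x=F^Ny$ with $y\in Q_{m+N}$. Then $R^Ny=0$. So locally $y=V^ma+dV^mb$, and $x=F^{N-m}db$ is additive. We conclude by applying the surjection $F^{m-1}:Q_m\to Q(X)$.
\end{proof}

\section{The transgression morphism}

We now integrate forms along the fibers of the universal curve over $\RM$. This is first done over smooth bases, and then extended formally.

\subsection{Traces over smooth bases}

Let $\fN$ be the stack of pointed prestable curves equipped with an ample line bundle. It is smooth over $\fM$ and has affine diagonal. The bundle $\omega(\text{markings})\otimes\mathrm{ev}^*\OO_X(3)$ defines a morphism $\RM\to\fN$.

Let $\U$ be the \'etale site of affine schemes smooth over $\fN$, with all $\fN$-morphisms. For $U\in\U$, both $U$ and $C_U$ are smooth over $k$, and $\pi$ is projective. The nodes have codimension two in $C_U$. So the natural map $\Omega^{i+1}_{C_U}\to\pi^*\Omega^i_U\otimes\omega$, defined where $\pi$ is smooth, extends to $C_U$. It induces the usual trace
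$$\tr:R^1\pi_*\Omega^{i+1}_{C_U}\longrightarrow\Omega^i_U,$$
which commutes with $d$.

For $p>0$ we use the pushforward of Gros \cite[II.1]{gr}; see also \cite[\S2]{cr}. It extends this trace to maps
$$\tr:R^1\pi_*W_m\Omega^{i+1}_{C_U}\longrightarrow W_m\Omega^i_U$$
which commute with $R$, $F$, $V$ and $d$. They are compatible with base change along smooth morphisms and transversal closed immersions. A morphism $U'\to U$ of $\U$ factors as $U'\to U'\times U\to U$, and the first arrow is transversal to $U'\times C_U$ because $C_{U'}$ is smooth of the expected dimension. Hence the traces are maps of sheaves on $\U$.

\begin{lem}\label{traceG}
Let $p>0$. In both cases of \S\ref{families}, we have $R^j\pi_*\G^2_m=0$ for $j\geq2$, and the trace maps $R^1\pi_*\G^2_m$ into $\G^1_m$.
\end{lem}

\begin{proof}
By Lemma \ref{structure}, it is enough to prove the vanishing for $d\Omega^1$ and $\Omega^2_{\log}$. The first sheaf is coherent over $\OO^p$, so there is nothing to prove. For the second, (W4) reduces us to the \'etale-local surjectivity of
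$$\mathrm{pr}-F:H^1(C_U,\Omega^2)\longrightarrow H^1(C_U,\Omega^2/d\Omega^1).$$
The projection $\mathrm{pr}$ is onto. Choose generators $b_1,\dots,b_r$ of the source over $\OO(U)$, and write $F(b_i)=\mathrm{pr}(\sum_ja_{ij}b_j)$. Then
$$(\mathrm{pr}-F)\Big(\sum_ix_ib_i\Big)=\mathrm{pr}\Big(\sum_j\big(x_j-\sum_ia_{ij}x_i^p\big)b_j\Big).$$
The endomorphism $(x_j)\mapsto(x_j-\sum_ia_{ij}x_i^p)$ of $\mathbb G_{a,U}^r$ is \'etale, hence surjective. This proves the vanishing.

In the additive case, the kernel of $W_N\Omega^1\to\G^2_m$ is $F^mW_{N+m}\Omega^1$, a quasi-coherent $W_{N+m}\OO$-module. So this map stays surjective after applying $R^1\pi_*$, and we use that $\tr$ commutes with $F^{N-m}d$. In the logarithmic case, a section $x$ of $R^1\pi_*\G^2_m$ lifts locally to $R^1\pi_*\G^2_{m+1}$. The trace $y$ of a lift satisfies $Fy=Ry=\tr x$, so $\tr x$ is logarithmic.
\end{proof}

\subsection{Extension to derived bases}

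Let $\F$ be an \'etale sheaf of complexes of abelian groups on smooth affine $k$-schemes. We write $L\F$ for the \'etale sheafification of its left Kan extension to derived affine schemes. The functor $L$ preserves exact triangles. We have $L\Omega^i=\wedge^i\LL$. For a smooth commutative affine group $G$, the sheaf $LG$ is associated with $A\mapsto G(A)$, and we denote it by $G$. By smooth descent, the cohomology of $L\Omega^1$ on a derived algebraic stack is that of its cotangent complex.

We say that $\F$ is \emph{of Hodge type} if it is obtained from the sheaves $\Omega^i$ by finitely many shifts and cones. Then $L\F$ agrees with $\F$ on smooth schemes. For $p>0$, the sheaves $d\OO=\OO/\OO^p$, $\Omega^1_{\mathrm{closed}}$, $d\Omega^1$ and $\Omega^2_{\log}$ are successively seen to be of Hodge type, by the Cartier isomorphism and (W4). By Lemma \ref{structure}, so are the $\G^2_m$.

\begin{lem}\label{kan}
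Let $\F$ be of Hodge type, and let $\Psi$ be an \'etale sheaf of complexes on derived affine schemes over $\fN$. Every natural transformation $\RG(C_U,\F)\to\Psi(U)$ on $\U$ extends, uniquely up to a contractible choice, to a natural transformation $\RG(C_T,L\F)\to\Psi(T)$.
\end{lem}

\begin{proof}
We must show that $T\mapsto\RG(C_T,L\F)$ is the sheafified left Kan extension of its restriction to $\U$. We may assume that $\F=\Omega^i$. Working locally, we may also assume that $T\to\fN$ factors through some $U_0\in\U$.

The Kan extension at $T$ is a colimit over the $\fN$-morphisms $T\to U$. The functor $U\mapsto U\times_\fN U_0$ is right adjoint to the forgetful functor from smooth affine $U_0$-schemes. So we may take the colimit over the $U_0$-morphisms from $T$ to smooth affine $U_0$-schemes instead.

A finite affine cover of $C_{U_0}$ shows that $A\mapsto\RG(C_{\Spec A},\wedge^i\LL)$ commutes with sifted colimits of simplicial $\OO(U_0)$-algebras. This functor is therefore left Kan extended from finitely generated polynomial algebras, and hence from smooth algebras.
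\end{proof}

Let $(\F,\F')$ be $(\Omega^2,\Omega^1)$ or $(\G^2_m,\G^1_m)$. By Lemma \ref{traceG}, we have maps $\mathbb R\pi_*\F\to R^1\pi_*\F[-1]\to\F'[-1]$ on $\U$. For $T\to\RM$, Lemma \ref{kan} gives
$$\RG(X,\F)\xrightarrow{\ \mathrm{ev}^*\ }\RG(C_T,L\F)\longrightarrow L\F'(T)[-1].$$
Taking the limit over $T$, we obtain the \emph{transgression}
$$H^0(X,\F)\longrightarrow H^{-1}(\RM,L\F').$$
By the uniqueness in Lemma \ref{kan}, it commutes with $F^{m-1}:\G^i_m\to\G^i_1$ and with the inclusions $\G^i_1\subset\Omega^i$.

\begin{df}
For $\theta\in H^0(X,\Omega^2_X)$, we denote its transgression by $\sigma_\theta\in H^{-1}(\RM,\LL_{\RM})$. It depends $k$-linearly on $\theta$.
\end{df}

\begin{prop}\label{cosection}
Under (\ref{rel}), the image of $\sigma_\theta$ in $H^{-1}(\RM,\LL_{\RM/\fM})$ is $\theta(d\,\mathrm{ev})$.
\end{prop}

\begin{proof}
There are natural maps $a:\LL_{C_T}\to\LL_{C_T/C_\fM}=\pi^*\LL_{T/\fM}$ and $b:\LL_{C_T}\to\omega$. Composing $\wedge^2\LL\to\LL\otimes\LL$ with $a\otimes b$ and with $\mathbb R\pi_*\omega\to\OO[-1]$, we get a natural map
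$$\RG(C_T,\wedge^2\LL)\longrightarrow\LL_{T/\fM}[-1].$$
For $T\in\U$ it is the trace followed by $\Omega^1_T\to\Omega^1_{T/\fM}$, as one checks on forms $\pi^*\alpha\wedge\alpha'$ away from the nodes. By Lemma \ref{kan}, the same holds for all $T$. The isomorphism (\ref{rel}) is induced by $a:\mathrm{ev}^*\Omega^1_X\to\pi^*\LL_{\RM/\fM}$ and by $\mathbb R\pi_*\omega\to\OO[-1]$. So the statement follows on applying the map to $\mathrm{ev}^*\theta$.
\end{proof}

\subsection{Exactness of $\sigma_\theta$}

In the next lemma it is essential that $e$ does not depend on $N$.

\begin{lem}\label{frob}
Let $p>0$, and let $Y$ be a quasi-compact quasi-smooth derived algebraic stack. There is an integer $e$ such that, for $G=\Gm$ and for every $G=W_N$, each element of $H^0(Y,G)$ killed by a power of $F$ is killed by $F^e$.
\end{lem}

\begin{proof}
We compute on the lisse-\'etale site. Locally $\OO_Y$ is a Koszul complex. By quasi-compactness there are $e_0,e_1$ such that the nilradical of $\pi_0\OO_Y$ has zero $p^{e_0}$-th power, and $\pi_i\OO_Y=0$ for $i>e_1$. The homotopy sheaves of $G(\OO_Y)$ are $G(\pi_0\OO_Y)$ in degree $0$ and $\mathrm{Lie}(G)\otimes\pi_i\OO_Y$ in degree $i>0$. The map $F$ is zero on the latter, because its differential is zero.

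Let $u$ be killed by a power of $F$. The coordinates of its image in $G(\pi_0\OO_Y)$ differ from those of the identity by nilpotents, so this image is killed by $F^{e_0}$. Thus $F^{e_0}u$ comes from the $1$-connective cover of $G(\OO_Y)$. If a class comes from the $i$-connective cover with $i\geq1$, its image under $F$ comes from the $(i+1)$-connective cover. So we can take $e=e_0+e_1$.
\end{proof}

\begin{thm}\label{exact}
For every $\theta\in Q(X)$ there is $h\in H^{-1}(\RM,\OO)$ with $dh=\sigma_\theta$.
\end{thm}

\begin{proof}
\textsf{Positive characteristic --} Take $e$ as in Lemma \ref{frob} for $Y=\RM$, and put $m=e+1$. By Lemma \ref{span} and linearity, we may assume that $\theta=F^e\gamma$ with $\gamma\in H^0(X,\G^2_m)$. Let $x_m\in H^{-1}(\RM,L\G^1_m)$ be the transgression of $\gamma$. Then $x_1=F^ex_m\in H^{-1}(\RM,L\G^1_1)$ maps to $\sigma_\theta$.

Apply $L$ to the diagram of Lemma \ref{structure}. The boundary classes in $H^0(\RM,G)$ satisfy
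$$F^m(\partial x_m)=0,\qquad\partial x_1=F^e(\partial x_m).$$
Lemma \ref{frob} gives $\partial x_1=0$. Hence $\sigma_\theta=\delta_1(u)$ for some $u\in H^{-1}(\RM,G)$.

The class $u$ is the pullback of the tautological class $u_0$ under a morphism
$$\RM\longrightarrow\Spec k\times_G\Spec k\simeq\mathbb A^c[-1],\qquad c=\dim G.$$
The space $H^{-1}(\mathbb A^c[-1],\LL)=k^c$ is spanned by the differentials of the tautological functions. So $\delta_1(u_0)$ is exact, and so is its pullback $\sigma_\theta$.

\smallskip\noindent
\textsf{Characteristic zero --} The form $\theta$ is closed. The traces commute with $d$, so truncating Godement resolutions term by term gives natural maps $\RG(C_U,\Omega^{[2,j+1]})\to\Omega^{[1,j]}(U)[-2]$ between the stupid truncations of the de Rham complexes. Apply Lemma \ref{kan} and let $j$ tend to infinity. This lifts $\sigma_\theta$ to $H^0(\RM,\mathrm{Fil}^1\widehat{\mathrm{dR}})$, where $\widehat{\mathrm{dR}}$ is the Hodge-completed derived de Rham complex.

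On a derived affine scheme of finite presentation, $\widehat{\mathrm{dR}}$ computes the algebraic de Rham cohomology of the truncation, in Hartshorne's sense \cite[\S4]{bh}. Hence $H^0(\RM,\widehat{\mathrm{dR}})$ consists of locally constant functions and injects into $H^0(\RM,\OO)$. The triangle $\mathrm{Fil}^1\widehat{\mathrm{dR}}\to\widehat{\mathrm{dR}}\to\OO$ now shows that our lift is the boundary of some $h\in H^{-1}(\RM,\OO)$.
\end{proof}

\section{The reduced derived stack of stable maps}

\subsection{Definition and quasi-smoothness}

\begin{df}
Let $\Theta\subset Q(X)$ be a subspace with basis $\theta_1,\dots,\theta_r$, and choose $h_i$ with $dh_i=\sigma_{\theta_i}$. The \emph{reduced derived stack} $\RM^\Theta$ is defined by the homotopy cartesian square
$$\xymatrix{\RM^\Theta\ar[r]\ar[d]&\RM\ar[d]^{(h_1,\dots,h_r)}\\ \Spec k\ar[r]&\mathbb A^r[-1].}$$
\end{df}

\begin{thm}\label{main}
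Let $X$ be a smooth projective variety over an algebraically closed field, and let $\Theta\subset Q(X)$. For all $g$, $n$ and $\beta$:
\begin{enumerate}
\item $\RM^\Theta$ is a derived extension of $\Mb_{g,n}(X;\beta)$, and its cotangent complex is the pullback of the cone of $\sigma:\Theta\otimes\OO[1]\to\LL_{\RM}$;
\item it is quasi-smooth at $f$ if and only if $\theta(df)\neq0$ for every nonzero $\theta\in\Theta$;
\item at such a point its virtual dimension is $\vd+\dim\Theta$, its deformation space is the standard one, and its obstruction space is the common kernel of the forms $\theta(df)$ on $\mathrm{Ob}_f$.
\end{enumerate}
\end{thm}

\begin{proof}
The functions $h_i$ exist by Theorem \ref{exact}. By Proposition \ref{cosection}, the value of $dh_i$ in $\mathrm{Ob}_f^\vee$ is $\theta_i(df)$. Now apply Proposition \ref{fibre}.
\end{proof}

\begin{rmk}\emph{On its quasi-smooth locus, $\RM^\Theta$ is representable and quasi-smooth over $\fM$. It therefore induces a perfect obstruction theory relative to $\fM$ in the sense of \cite{bf}, with values in the full cotangent complex \cite[\S1.1]{stv}. By (1), the underlying complex does not depend on the $h_i$. We do not claim this for the derived stack itself.}
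\end{rmk}

\begin{cor}\label{symp}
Let $\theta\in Q(X)$ be everywhere nondegenerate, for instance a nonzero two-form on a $K3$ or abelian surface. Then $\RM^{k\theta}$ is quasi-smooth exactly at the maps for which $df:f^*\Omega_X^1\to\omega$ is nonzero. If $\beta$ is not of the form $p\beta'$, it is everywhere quasi-smooth of virtual dimension $\vd+1$.
\end{cor}

\begin{proof}
Here $\theta(df)=0$ if and only if $df=0$. In that case $f$ is constant, or factors through Frobenius, on the normalization of each component. So $\beta$ is of the form $p\beta'$.
\end{proof}

For $p=0$ the condition reads $\beta\neq0$. For a complex $K3$ surface we thus recover the existence theorem of \cite[\S4.4]{stv}, with the same deformation and obstruction spaces.

\subsection{Optimality of $Q(X)$ on surfaces}

\begin{prop}\label{optimal}
Let $X$ be a surface in characteristic $p>0$, and $D\subset X$ a smooth connected curve with $H^1(\OO_X(D))=H^2(\OO_X(D))=0$. A two-form $\theta$ lies in $Q(X)$ if and only if $\sigma_\theta$ vanishes on all obstructions to deforming $D\hookrightarrow X$. In particular, if $\theta\notin Q(X)$, then $\sigma_\theta$ is not exact on any neighborhood of this point.
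\end{prop}

\begin{proof}
Put $c=h^1(\OO_X)-\dim\Pic X$. By the structure theory of group schemes, the completed local rings of $\Pic X$ are minimally defined by $c$ equations. Near $D$, the stack of unpointed stable maps is the Hilbert scheme, which is smooth over $\Pic X$. So the obstructions span a subspace of dimension $c$ in $H^1(D,N_{D/X})$.

The map $\theta\mapsto\theta(df)$ is the restriction $H^0(K_X)\to H^0(K_X|_D)=H^1(N_{D/X})^\vee$, which is bijective by hypothesis. Hence the forms vanishing on all obstructions have codimension $c$. They include $Q(X)$, by Theorem \ref{exact} and Proposition \ref{fibre}.

It remains to see that $Q(X)$ has codimension $c$. By Ekedahl's duality \cite{ek}, $F^{m-1}:H^0(W_m\Omega^2)\to H^0(\Omega^2)$ is dual to $V^{m-1}:H^2(\OO)\to H^2(W_m\OO)$. Let $l_m$ be the length of $H^1(W_m\OO)$. The sequence $0\to\OO\to W_m\OO\to W_{m-1}\OO\to0$ shows that the kernel of $V^{m-1}$ has dimension $h^1(\OO)-(l_m-l_{m-1})$. The sequence $0\to W_{m-1}\OO\to W_m\OO\to\OO\to0$ shows that $l_m-l_{m-1}$ is the dimension of the image of $H^1(W_m\OO)$ in $H^1(\OO)$. For large $m$ this image is the tangent space of $(\Pic X)_{\mathrm{red}}$, by \cite[Lecture 27]{mu}.
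\end{proof}

\section{Classes divisible by the characteristic}

From now on $p>0$. We show that the failure of quasi-smoothness in Corollary \ref{symp} comes from the classical moduli stack.

\subsection{Fully obstructed maps}

Let $y$ be a closed point of a $k$-scheme of finite type. Write its completed local ring as $k[[z_1,\dots,z_a]]/I$ with $I\subset\mathfrak m^2$, and put $\kappa(y)=a-\dim I/\mathfrak mI$. A smooth morphism changes $\kappa$ by its relative dimension, so $\kappa$ is also defined for algebraic stacks. Every obstruction space at $y$ contains $(I/\mathfrak mI)^\vee$. Hence $\kappa(y)$ bounds from above the virtual dimension of every perfect obstruction theory, and of every quasi-smooth derived extension, defined near $y$.

\begin{df}
A stable map $f$ is \emph{fully obstructed} if $\kappa(f)=\vd$.
\end{df}

Marking further smooth points does not affect this property, because the forgetful map is smooth there. We may therefore assume that the pointed domain is a stable curve.

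\begin{lem}\label{rho}
Suppose that $f$ has stable pointed domain and is not fully obstructed. Then to each deformation $f_B$ of $f$ over a local Artin $k$-algebra $B$ one can attach
$$\rho_B\in H^0(C_B,f_B^*\Omega^1_X\otimes\omega),$$
compatibly with base change and with $\rho_k\neq0$, so that the following holds. For every square-zero extension $B'\to B$ with kernel $J$ and every lift of the pointed curve to $B'$, the section $\rho_B$ pairs to zero with the obstruction in $H^1(C_B,f_B^*T_X\otimes J)$ to lifting the map.
\end{lem}

\begin{proof}
Formally at $f$, the stack $\RM$ is the derived zero locus of $q_1,\dots,q_b\in\mathfrak m^2\subset k[[z_1,\dots,z_a]]$, where $a-b=\vd$. By hypothesis the $q_i$ are not minimal generators of the ideal they generate. So there is a relation $\sum\rho_iq_i=0$ in which some $\rho_i$ is a unit.

We have $\sum\rho_i\,dq_i\equiv0$ modulo the $q_i$. Thus $(\rho_i)$ defines classes in $H^{-1}(\LL_{\RM}\otimes B)$, and the class for $B=k$ is nonzero. Let $\rho_B$ be their images under (\ref{rel}). The obstruction to lifting $f_B$ as a point of $\M$ is represented by $(q_i(z'))_i$, for any lift $z'$ of the coordinates to $B'$. Its pairing with $\rho_B$ is $\sum\rho_i(z')q_i(z')=0$.
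\end{proof}

\subsection{Frobenius maps with supersingular tails}

Let $D\subset X$ be a connected nodal curve and $\varphi:C_0\to C_0^{(p)}=D$ the $k$-linear Frobenius. Let $f_0:C_0\to X$ be the composite. A prime will denote the component of $C_0$ lying over a given component of $D$. On the smooth locus, a bundle pulled back by $\varphi$ carries the canonical connection $\nabla$, whose horizontal sections are the pulled back sections. We consider two situations.
\begin{itemize}
\item[(I)] $D$ is smooth, and the sections $\nabla v$, for $v\in H^0(C_0,\varphi^*N_{D/X})$, generate $\varphi^*N_{D/X}\otimes\omega$ at the generic point. We call $C_0$ \emph{active}.
\item[(II)] $p\geq3$, $X$ is a $K3$ surface with an elliptic fibration and a section $\Gamma$, and $D=\Gamma+E_1+\dots+E_a$, with $a\geq2$ distinct smooth fibers $E_j$. We call the $E_j'$ \emph{active}.
\end{itemize}

\noindent\textbf{The stable map.} On an active component, let $\mathcal T\subset f_0^*T_X$ be the pullback of the tangent bundle of its image. Let $q$ be its node in case (II), and the zero divisor in case (I). Choose a finite set $\Sigma=\{x_i\}$ of general points on the active components. We take so many on each of them that
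\begin{equation}\label{many}
H^1\big(\mathcal T(\Sigma-3x_i-pq)\big)=0\quad\text{for every }i.
\end{equation}

Let $Z$ be a supersingular elliptic curve and $y$ a local parameter at its origin $o$. Frobenius kills $H^1(Z,\OO_Z)$, so there is a function $\alpha$, regular outside $o$, with
$$\alpha=y^{-p}+\alpha_1y+\alpha_2y^2+\cdots.$$
The form $d\alpha$ is regular. It is nonzero, since $Z$ has no function of degree one. Hence it vanishes nowhere, and $\alpha_1\neq0$.

Attach a copy $Z_i$ of $Z$ to $C_0$ by gluing $o$ to $x_i$, and extend $f_0$ by contracting the $Z_i$. This gives a stable map $f$ of class $p[D]$ and genus $p_a(D)+|\Sigma|$. If necessary we mark a general point of $\Gamma'$ to make the domain stable.\\

\noindent\textbf{Some deformations.} We will use deformations $f_A:C_A\to X$ of $f_0$ which are constant away from the nodes. Attaching constant tails turns them into deformations of $f$. In case (I) we only need $A=k$.

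In case (II), fix one fiber $E_j$. Let $s$ be an affine coordinate on the base of the fibration which vanishes at $E_j$, and let $\bar s$ be a local equation of $\Gamma$ at $\Gamma\cap E_j$. Near the node $q$ of $E'_j$, the map $f_0$ is $(s,\bar s)=(w^p,\bar w^p)$ with $w\bar w=0$. Here $w$ is an affine coordinate on $\Gamma'$ and $\bar w$ is a local parameter on $E'_j$. For $A=k[\tau]/(\tau^l)$ with $l\leq p$, we replace this node by $w\bar w=\tau$ and keep the same formula for the map. Since $\tau^p=0$, it agrees with $f_0$ on both punctured branches. This defines $f_A$.\\

\noindent\textbf{Admissible sections.} At $f_0(x_i)$ choose \'etale coordinates $u=(u_1,u_2,\dots)$, centered at this point, in which $D$ is the first axis. Let $e_1,e_2,\dots$ be the corresponding horizontal frame of $f_0^*T_X$. Then $f_0$ is given by $u=x^pe_1$, for a local parameter $x$ at $x_i$. A section $v$ of $f_A^*T_X$ on $C_A\setminus\Sigma$ is \emph{admissible} if at each $x_i$ it has an expansion
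$$v=r_ie_1x^{-1}+v_{i0}+v_{i1}x+\cdots,\qquad r_i\in A.$$
A section of $\mathcal T(\Sigma-pq)$ on an active component extends by zero to an admissible section, again because $\tau^p=0$. We call sums of such sections \emph{tangential}. By (\ref{many}), for a given $i$ they realize all values of $(r_i,v_{i1})$ in $k\times ke_1$. In particular there is a tangential section $v^0$ with all $r_i\neq0$.

\begin{lem}\label{tails}
Suppose that $f$ is not fully obstructed, and let $\rho$ be given by Lemma \ref{rho}. Write the restriction of $\rho_A$ to $Z_i$ as $\ell_i\,d\alpha$, with $\ell_i\in T^\vee_{X,f_0(x_i)}\otimes A$. Then every admissible $v$ satisfies
$$\langle\rho_A,\nabla v\rangle=0\ \text{ on the active components, away from the nodes},\qquad\ell_i(v_{i1})=0\ \text{ for all }i.$$
In particular, $\rho_A$ annihilates $\mathcal T$ and $\ell_i(e_1)=0$.
\end{lem}

\begin{proof}
The restriction has the stated form, because a one-form on $Z$ cannot have a single simple pole. The assertions are linear in $v$, and $v=(v+cv^0)-cv^0$ for $c\in k$. So we may assume that all $r_i$ are units. Choose $c_i\in A^\times$ with $\alpha_1c_i^{p+1}=r_i$. Put
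$$B'=A[t,\varepsilon]/(t^{p+3},\varepsilon t^{p+2},\varepsilon^2),\qquad J=(t^{p+2},\varepsilon t^{p+1}),\qquad t_i=c_it.$$
The ideal $J$ is killed by $t$ and $\varepsilon$, and it is a free $A$-module on its two generators. Choose a smooth unmarked point $x_*\notin\Sigma$ on an active component, a local parameter $z$ there, and $\xi\in k((z))\partial_z$.

We define a curve over $B'$ by formal patching. Outside $\Sigma\cup\{x_*\}$ it is pulled back from $A$. The node at $x_i$ is replaced by $B'[[x,y]]/(xy-t_i)$. The formal disc at $x_*$ is reglued by the automorphism $1+\varepsilon\xi$. On the pieces we define maps to $X$ as follows.
\begin{itemize}
\item On $C_A\setminus(\Sigma\cup\{x_*\})$ and on the disc at $x_*$, take $f_A^*+t^{p+1}v$. This is a ring homomorphism, since $t^{2p+2}=0$.
\item On $Z_i\setminus\{o\}$, take $u=t_i^p\alpha\,e_1+t^{p+1}v_{i0}$.
\item At the node $x_i$, take $u=\big(x^p+t_i^p(\alpha-y^{-p})\big)e_1+t^{p+1}(v-r_ie_1x^{-1})$.
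\end{itemize}
Substituting $y=t_i/x$, respectively $x=t_i/y$, in the last formula, we find that the differences on the overlaps are
$$\begin{array}{ll}
t^{p+2}c_i^{p+2}\alpha_2\,e_1x^{-2}&\text{on the $x$-branch at }x_i,\\[2pt]
t^{p+2}c_i\,v_{i1}y^{-1}&\text{on the $y$-branch at }x_i,\\[2pt]
\varepsilon t^{p+1}\nabla_\xi v&\text{at }x_*.
\end{array}$$
In the first line the terms in $t^{p+1}$ cancel by the choice of $c_i$. In the last line we used $df_0=0$.

All the differences lie in $J$. So the maps glue over $B'/J$, and the differences represent the obstruction to lifting to $B'$. By Lemma \ref{rho}, the sum of the residues of their pairings with $\rho_A$ is zero.

The coefficient of $\varepsilon t^{p+1}$ gives $\mathrm{Res}_{x_*}\langle\rho_A,\nabla_\xi v\rangle=0$. As $\xi$ is arbitrary, $\langle\rho_A,\nabla v\rangle=0$. Taking $v=v^0$, we see that $\rho_A$ annihilates $\mathcal T$. So the first line above contributes nothing, and the coefficient of $t^{p+2}$ gives
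$$\sum_ic_i\,\ell_i(v_{i1})=0.$$
We may multiply any single $c_i$ by a $(p+1)$-th root of unity other than $1$. Hence each term vanishes. A tangential section with $v_{i1}=e_1$ gives $\ell_i(e_1)=0$.
\end{proof}

\begin{thm}\label{full}
In situations (I) and (II), the stable map $f$ is fully obstructed. Hence, for all sufficiently large $g$ and all $n$, the stack $\Mb_{g,n}(X;p[D])$ has a point near which there is no perfect obstruction theory, and no quasi-smooth derived extension, of virtual dimension greater than $\vd$.
\end{thm}

\begin{proof}
Suppose that $f$ is not fully obstructed. We show that $\rho_k=0$, contradicting Lemma \ref{rho}.

\smallskip\noindent
\textsf{Case (I) --} Since $H^1(\mathcal T(\Sigma))=0$, every section of $\varphi^*N_{D/X}$ lifts to an admissible section. The $x_i$ are general, so the vectors $v_{i1}$ of these lifts span the tangent space of $X$ modulo $e_1$. Likewise, their derivatives $\nabla v$ span generically modulo $\mathcal T$. By Lemma \ref{tails}, $\rho_k$ vanishes on $C_0$ and on all the tails.

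\smallskip\noindent
\textsf{Case (II), the fibers --} Fix $j$ and take $A=k[\tau]/(\tau^3)$. On $E_j'$ there is a function $\wp=\bar w^{-2}+c\bar w^{-1}+O(\bar w)$, for some $c\in k$, which is regular outside $q$. We have $d\wp\neq0$ because $p\neq2$, and the $x_i$ are not zeros of $d\wp$. The normal bundle of $E_j$ is trivialized by $ds$, and $H^1(\mathcal T(\Sigma-q))=0$. So there is a rational section $v'$ of $f_0^*T_X$ on $E_j'$, regular outside $\Sigma\cup\{q\}$ and with admissible poles on $\Sigma$, such that
$$ds(v')=\wp,\qquad v'=(\bar w^{-2}+c\bar w^{-1})\partial_s+O(\bar w)\ \text{ at }q.$$

On $\Gamma'$, the section $(w^2+c\tau w)\partial_s$ of $\varphi^*T_\Gamma\simeq\OO(2p)$ is regular. Since $w\bar w=\tau$ and $\tau^3=0$, it glues with $\tau^2v'$ across the node. It also extends admissibly over the other fibers. Indeed, their normal bundles are trivial, so by (\ref{many}) any value at their nodes is attained.

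Lemma \ref{tails} now gives $\tau^2\langle\rho_A,\nabla v'\rangle=0$, and $\tau^2\ell_i(v'_{i1})=0$ for $x_i\in E'_j$. The normal component of $\nabla v'$ is $d\wp$. Together with the last assertion of that lemma, this shows that $\rho_k$ vanishes on $E'_j$ and on its tails. This holds for every $j$.

\smallskip\noindent
\textsf{Case (II), the section --} It follows that $\rho_k|_{\Gamma'}$ has no poles. As $\varphi^*\Omega^1_\Gamma\otimes\omega_{\Gamma'}$ has negative degree, $\rho_k|_{\Gamma'}$ is a section of
$$\varphi^*N^\vee_{\Gamma/X}\otimes\omega_{\Gamma'}\simeq\OO(2p-2).$$
Since $a\geq2$, it is enough to show that it vanishes to order $p$ at each node. Fix $j$ and take $A=k[\tau]/(\tau^p)$. At the deformed node, write
$$\langle\rho_A,\partial_{\bar s}\rangle=\Big(\sum_{\nu\geq0}b_\nu w^\nu+\sum_{\nu\geq1}\bar b_\nu\bar w^\nu\Big)\frac{dw}{w},\qquad b_\nu,\bar b_\nu\in A.$$
On the $\bar w$-branch, $\partial_{\bar s}$ spans $\mathcal T$, so this form vanishes there by Lemma \ref{tails}. Substituting $w=\tau/\bar w$ gives $b_\nu\tau^\nu=0$. Hence $b_\nu\equiv0$ modulo $\tau$ for $\nu<p$.

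Finally, try to extend $f_A$ to $k[\tau]/(\tau^{p+1})$ by the same formulas. The obstruction is represented by $\tau^pw^{-p}\partial_{\bar s}$ on the $w$-branch and by $\tau^p\bar w^{-p}\partial_s$ on the $\bar w$-branch. It pairs to zero with $\rho_k$, which vanishes on $E_j'$. So $b_p\equiv0$ modulo $\tau$ as well, and $\rho_k|_{\Gamma'}$ vanishes to order $p$ at the node.

\smallskip
The last assertion of the theorem follows, because $|\Sigma|$ can be any sufficiently large integer.
\end{proof}

\begin{cor}\label{every}
Every smooth projective variety of positive dimension in characteristic $p>0$ receives a nonconstant fully obstructed stable map.
\end{cor}

\begin{proof}
Let $D$ be a smooth curve cut out by hyperplanes, so that $N_{D/X}$ is a sum of copies of $\OO_D(1)$. Identify $\varphi$ with the absolute Frobenius. If $X_0,X_1$ are linear forms with $d(X_1/X_0)\neq0$ on $D$, then the section $X_0^{p-1}X_1$ of $\varphi^*\OO_D(1)$ is not horizontal. So (I) holds.
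\end{proof}

\subsection{On $K3$ surfaces}

\begin{thm}\label{k3}
Let $S$ be a $K3$ surface over an algebraically closed field of characteristic $p\geq5$, and let $\beta\in\Pic S$ be nef and big. The following are equivalent:
\begin{enumerate}
\item $\beta$ is not divisible by $p$;
\item for all $g$ and $n$, the stack $\Mb_{g,n}(S;\beta)$ has a quasi-smooth derived extension of virtual dimension $g+n$.
\end{enumerate}
If $p$ divides $\beta$, then $\Mb_{g,n}(S;\beta)$ contains a fully obstructed map for all large $g$ and all $n$.
\end{thm}

\begin{proof}
Here $\vd=g-1+n$, so (1) implies (2) by Corollary \ref{symp}. It remains to prove the last assertion. Let $\beta=pL$, so that $L$ is nef and big. By Saint-Donat \cite{sd} (see also \cite[Ch.~2]{hu}), there are two possibilities.

The first is that $L=aE+\Gamma$, where $a\geq2$, $|E|$ is a pencil of curves of arithmetic genus one, and $\Gamma$ is a section. The general fiber is smooth since $p\geq5$. So we are in situation (II).

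The second is that $|L|$ has no base points. The morphism it defines is then either an embedding away from finitely many contracted curves, or of degree two onto a surface of minimal degree. As $p\neq2$, Bertini's theorem gives a smooth connected $D\in|L|$ in both cases. Its genus $\gamma$ is at least two, and $N_{D/S}=\omega_D$. Thus
$$h^0(\varphi^*N_{D/S})=(2p-1)(\gamma-1)>\gamma=h^0(N_{D/S}),$$
so the line bundle $\varphi^*N_{D/S}$ has a section which is not horizontal. We are in situation (I).

In both cases Theorem \ref{full} applies.
\end{proof}

\begin{rmk}\emph{The implication from (1) to (2) holds for every $p$ and every $\beta$. The proof of the converse applies for $p=2,3$ whenever $\beta/p$ is the class of a smooth connected curve of genus at least two, for example when it is very ample. Thus every $K3$ surface of positive characteristic has curve classes with no reduced obstruction theory.}
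\end{rmk}

\end{document}
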